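\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sV}{{\sf V}}
\newcommand{\sU}{{\sf U}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sk}{{\sf k}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\ga}{\gamma}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frX}{\mathfrak{X}}
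\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\VApp}{\sV\text{-}\mathbf{App}}
\newcommand{\VCls}{\sV\text{-}\mathbf{Cls}}
\newcommand{\TCat}{(\bbT,\sV)\text{-}\mathbf{Cat}}
\newcommand{\TGph}{(\bbT,\sV)\text{-}\mathbf{Gph}}

\begin{document}

\begin{frontmatter}
\title{Effective Descent for Quantale-valued Spaces via Convergence and Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every completely distributive quantale $\sV$ we characterize the effective descent morphisms of $\sV$-approach spaces. This extends the Reiterman--Tholen theorem from topological spaces to approach spaces and probabilistic approach spaces. Over $[0,\infty]$ and over the quantale $\DD$ of distance distribution functions, the same criterion holds for the lax algebras of every taut monad that preserves weak pullbacks. Over the two-element chain we determine exactly for which monads it holds. For integral $\sV$ we also characterize the effective descent morphisms of $\sV$-closure spaces. In particular, every descent morphism of ordinary closure spaces is effective, which settles a question of Janelidze and Sobral.
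\end{abstract}
\end{frontmatter}

\section{Introduction}

Lai and Tholen \cite{LT} proved that, for a completely distributive quantale $\sV$, the spaces given by a $\sV$-valued point-set distance are the lax algebras of the ultrafilter monad. Their theorem contains Barr's description of topological spaces \cite{Barr} and the Clementino--Hofmann description \cite{CH03} of Lowen's approach spaces \cite{Lowen}, and it applies to probabilistic approach spaces. One of the main uses of convergence in categorical topology is the theorem of Reiterman and Tholen \cite{RT}. It identifies the \emph{effective descent morphisms} of {\bf Top}: those $p:X\to Y$ for which pulling back along $p$ is monadic, so that spaces over $Y$ amount to spaces over $X$ with gluing data. In this paper we solve the corresponding problem for the category $\VApp$ of $\sV$-approach spaces and, when $\sV$ is integral, for the category $\VCls$ of $\sV$-closure spaces.

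The Reiterman--Tholen condition was recognized as a lifting property for two-step convergence by Janelidze and Sobral \cite{JS02} for finite spaces, and by Clementino and Hofmann \cite{CH02} in general. In \cite{CH04} the latter authors showed that \emph{pullback-stable $*$-quotient maps} of lax algebras are effective descent morphisms, and deduced that open and proper surjections are. Converses for $\sV$-categories, that is, for the identity monad, appear in \cite{CH04,CH17}. Descent for other monads is pursued in \cite{CH12,CJ11,CJ20}. To our knowledge, no necessary and sufficient condition has been available even for ordinary approach spaces.

The answer is easiest to state in that case. Let $a(\frx,x)\in[0,\infty]$ measure the failure of the ultrafilter $\frx$ to converge to $x$. Borrowing a term from \cite{RT}, we define a \emph{crest} $\ga$ of $(X,a)$ to be an ultrafilter $\frw$ on $\sU X\times X$ together with a point $x$. It has two weights: the limit $a_1\ga$ of $a$ along $\frw$, and $a_0\ga=a(\pi_2[\frw],x)$. A contraction $p:(X,a)\to(Y,b)$ turns out to be an effective descent morphism if, and only if,
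\[b_1\ga+b_0\ga=\inf\{a_1\delta+a_0\delta\mid p\delta=\ga\}\]
for every crest $\ga$ of $Y$. For a general quantale the condition is
\[u\otimes v=\bv_{p\delta=\ga}(u\wedge a_1\delta)\otimes(v\wedge a_0\delta)\qquad\text{for all crests $\ga$ and all } u\leq b_1\ga,\ v\leq b_0\ga.\tag{E}\]

Condition (E) makes sense for the canonical lax extension of any monad that preserves weak pullbacks. Our main result (Theorem \ref{main}) says that it characterizes effective descent in two situations. In the first, $\sV$ is any completely distributive quantale and the monad is \emph{prime}, meaning that it preserves binary unions, as the ultrafilter monad does. In the second, the monad need only be taut, and $\sV$ satisfies an Archimedean condition that holds for $[0,\infty]$ and $\DD$. In both situations the sufficient condition of \cite{CH04} is also necessary. The reduction of descent to a question about graphs follows \cite{RT,JT,CH04}, and the use of test spaces with three levels is modelled on the topological case. The main step is the construction of weighted test spaces in which transitivity can fail at only one crest (Lemma \ref{generic}).

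In Section 4 we turn to closure. For $\sV={\sf 2}$, $[0,\infty]$ or $\DD$ we express (E) without ultrafilters, by applying the covering condition of Day and Kelly \cite{DK} twice (Theorem \ref{covering}). We then characterize the effective descent morphisms of $\VCls$ (Theorem \ref{cls}). Janelidze and Sobral proved that descent morphisms of \emph{finite} closure spaces are effective. They left the general case open, expecting a counterexample \cite[7.1]{JS24}; Corollary \ref{JS} shows that there is none.

The last section examines the hypotheses. For $\sV={\sf 2}$, the criterion is valid precisely for the prime monads (Theorem \ref{primeonly}). Moreover, a $*$-quotient map need not be an effective descent morphism, even in {\bf Top} (Example \ref{star}).

\section{Lax algebras and descent}

Throughout, $\sV=(\sV,\otimes,\sk)$ is a completely distributive unital quantale with $\sk\neq\bot$. It need not be commutative, and it is \emph{integral} if $\sk=\top$. We assume the Axiom of Choice and write $u\ll v$ when $u$ is totally below $v$. The lattice $\sV$ is a frame, the relation $\ll$ interpolates, and every element is the join of the coprime elements totally below it (see \cite{Gierz}).

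We fix a monad $\bbT=(T,m,e)$ on {\bf Set} and make the following standing assumptions: \emph{$T$ preserves weak pullbacks, the maps $e_X$ are injective, and $\sV$ is integral or $T\emptyset=\emptyset$.} The ultrafilter monad $\bbU$ satisfies them for every $\sV$.

Since $T$ preserves injections, we regard $TA$ as a subset of $TX$ when $A\subseteq X$, and we say that $A$ \emph{supports} $\frx$ if $\frx\in TA$. Preservation of weak pullbacks gives
\[T(f^{-1}B)=(Tf)^{-1}(TB),\qquad T(A\cap A')=TA\cap TA'.\]
Thus the supports of $\frx$ form a filter, which is improper exactly when $\frx\in T\emptyset$; such $\frx$ is called \emph{constant}. No $e(x)$ is constant, since otherwise the two constant maps $X\to\{0,1\}$ would give $e(0)=e(1)$. Hence the supports of $e(x)$ are the sets containing $x$. The supports of an ultrafilter are its members.

For $\frx\in TX$ and $\varphi:X\to\sV$ put
\[\langle\frx,\varphi\rangle=\bv_{A\text{ supports }\frx}\ \bw_{x\in A}\varphi(x).\]
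This pairing has the following properties.
\begin{enumerate}
\item[(S1)] $\langle Tf(\frx),\varphi\rangle=\langle\frx,\varphi f\rangle$, \ $\langle e(x),\varphi\rangle=\varphi(x)$, \ and \ $\langle\frx,\varphi\wedge\psi\rangle=\langle\frx,\varphi\rangle\wedge\langle\frx,\psi\rangle$.
\item[(S2)] If $A$ supports $\frx$ but $B$ does not, and $\varphi\leq s$ on $A\setminus B$, then $\langle\frx,\varphi\rangle\leq s$.
\end{enumerate}
Here (S1) follows from the description of supports and the frame law, and (S2) holds because every support meets $A\setminus B$. By (S2), if $\langle\frx,\varphi\rangle\neq\bot$, then $\{x\mid\varphi(x)\neq\bot\}$ supports $\frx$. Also, if $\frx$ is not constant and $\varphi$ has the value $s$ throughout some support, then $\langle\frx,\varphi\rangle=s$. For $s=\sk$ this holds for every $\frx$, by the standing assumptions.

\begin{defn}
(1) An \emph{arrow} of a set $X$ is an element $(\frx,x)$ of $CX=TX\times X$; it \emph{ends} in $x$. We write $\Id$ for the set of arrows $(e(x),x)$. A \emph{crest} of $X$ is an element $\ga=(\frw,x)$ of $TCX\times X$. It determines the arrows
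\[\partial\ga=(T\pi_2(\frw),x),\qquad\Sigma\ga=(m\cdot T\pi_1(\frw),x).\]
The images of an arrow $r$ and a crest $\ga$ under a map $f$ are written $fr$ and $f\ga$. If $f\delta=\ga$, then $\delta$ is a \emph{lift} of $\ga$.

(2) A \emph{graph} $(X,a)$ is a set with a map $a:CX\to\sV$. A map $f:(X,a)\to(Y,b)$ is \emph{contractive} if $a\leq f^*b$, where $(f^*b)(r)=b(fr)$. This defines the category $\TGph$. The \emph{weights} of a crest $\ga=(\frw,x)$ are
\[a_1\ga=\langle\frw,a\rangle,\qquad a_0\ga=a(\partial\ga).\]

(3) The full subcategory $\TCat$ of \emph{lax algebras} consists of the graphs satisfying
\begin{enumerate}
\item[(R)] $\sk\leq a(r)$ for all $r\in\Id$,
\item[(T)] $a_1\ga\otimes a_0\ga\leq a(\Sigma\ga)$ for all crests $\ga$.
\end{enumerate}
\end{defn}

The functors of arrows and of crests both preserve weak pullbacks. The pullback of $p:(X,a)\to(Y,b)$ and $f:(Z,d)\to(Y,b)$ in $\TGph$ is the set $X\times_YZ$ with the structure $\pi_X^*a\wedge\pi_Z^*d$, which we abbreviate to $a\wedge d$. By (S1), the weights of a crest of the pullback are the meets of the weights of its two projections. In particular, $\TCat$ is closed under pullbacks.

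\begin{rem}\label{extension}
For a $\sV$-relation $r:X\times Y\to\sV$, let $\overline Tr(\frx,\fry)$ be the join of all $\langle\frw,r\rangle$ with $\frw\in T(X\times Y)$ projecting to $\frx$ and $\fry$. This is the canonical extension of $T$ to $\sV$-relations (see \cite{CHext,MonTop}), and (T) is the usual law
\[\overline Ta(\frX,\frx)\otimes a(\frx,x)\leq a(m\frX,x).\]
For $\bbT=\bbU$ we recover the extension used in \cite{LT}:
\[\overline\sU r(\frx,\fry)=\bw_{A\in\frx,\,B\in\fry}\ \bv_{x\in A,\,y\in B}r(x,y).\]
Indeed, ``$\leq$'' holds since each member of $\frw$ meets each $A\times B$. If $u$ is totally below the right-hand side, then $\{r\geq u\}$ meets each $A\times B$, so one ultrafilter $\frw$ contains all these sets. This gives ``$\geq$''.
\end{rem}

A \emph{$\sV$-closure space}, in the formulation of \cite{LT17}, is a set with a map $c:\sP X\times X\to\sV$ such that
\[\sk\leq c(A,x)\ \text{ for }x\in A,\qquad\Big(\bw_{x'\in B}c(A,x')\Big)\otimes c(B,x)\leq c(A,x).\]
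It is a \emph{$\sV$-approach space} if each $c(-,x)$ preserves finite joins. Morphisms are the contractive maps of graphs for the powerset monad, and we put $c^vA=\{x\mid v\leq c(A,x)\}$. By \cite[Theorem 3.6]{LT}, the formulas
\[a(\frx,x)=\bw_{A\in\frx}c(A,x),\qquad c(A,x)=\bv_{\frx\ni A}a(\frx,x)\]
define an isomorphism $\VApp\cong(\bbU,\sV)\text{-}\mathbf{Cat}$.

A morphism $p:X\to Y$ in a category $\mathcal C$ with pullbacks gives a pullback functor $\mathcal C/Y\to\mathcal C/X$, which has a left adjoint and so induces a monad on $\mathcal C/X$. One calls $p$ a \emph{descent morphism} if the comparison functor from $\mathcal C/Y$ to the algebras of this monad is fully faithful, and an \emph{effective descent morphism} if it is an equivalence \cite{JT}. Pulling back along a descent morphism reflects isomorphisms.

A contractive map $p:(X,a)\to(Y,b)$ is \emph{final} if it is surjective and $b(r)=\bv_{pr'=r}a(r')$ for all arrows $r$ of $Y$. When $Y$ satisfies (R), surjectivity follows from this equation. The next result is the standard reduction (see \cite{RT,JT,CH04}); we include its proof.

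\begin{prop}\label{reduction}
Let $\mathcal C$ be a full replete subcategory of $\TGph$ closed under pullbacks. Every final morphism $p:(X,a)\to(Y,b)$ of $\mathcal C$ is a descent morphism in $\mathcal C$. It is effective if, and only if, every graph $Z$ over $Y$ with $X\times_YZ\in\mathcal C$ belongs to $\mathcal C$.
\end{prop}

\begin{proof}
The algebras in $\mathcal C/X$ form a full subcategory of those in $\TGph/X$. So it suffices to prove that $p$ is an effective descent morphism of graphs.

For $f:(Z,d)\to(Y,b)$ and an arrow $r$ of $Z$, preservation of weak pullbacks and the frame law give
\[\bv_{\pi_Zr'=r}(a\wedge d)(r')=\Big(\bv_{pr''=fr}a(r'')\Big)\wedge d(r)=b(fr)\wedge d(r)=d(r).\]
Thus $\pi_Z$ is final. A map over $Y$ is therefore contractive whenever its pullback is. Since surjections are effective descent morphisms of sets, the comparison functor is fully faithful.

By descent in {\bf Set} again, any algebra has underlying set $W=X\times_YZ$ for some map $f:Z\to Y$, with action $(x,(x',z))\mapsto(x,z)$. Let $d'$ be its graph structure and put $d(r)=\bv_{\pi_Zr'=r}d'(r')$. Then $f$ is contractive and $d'\leq a\wedge d$. Two arrows $r',r''$ of $W$ with the same image in $Z$ come from one arrow of $W\times_ZW\cong X\times_YW$. Contractivity of the action at this arrow says that $a(\pi_Xr')\wedge d'(r'')\leq d'(r')$. Taking the join over $r''$ gives $a\wedge d\leq d'$. Hence the algebra is the pullback of $(Z,d)$.
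\end{proof}

\section{Effective descent via convergence}

\begin{defn}
(1) The monad $\bbT$ is \emph{prime} if $T(A\cup A')=TA\cup TA'$ for all $A,A'\subseteq X$. It is \emph{taut} if $m_X^{-1}(TA)=TTA$ for all $A\subseteq X$ (see \cite{Manes}).

(2) We call $\sV$ \emph{Archimedean} if it is integral and has a join-dense subset $Q$ such that, for all $u,v\in Q$, either $u\otimes v=\bot$, or $u\otimes v$ is coprime and $u\otimes u\otimes v<u\otimes v$.
\end{defn}

\begin{exmp}
(1) The identity and ultrafilter monads are prime. The powerset, list and finite probability distribution monads are taut, but not prime.

(2) Lawvere's quantale $(([0,\infty],\geq),+,0)$ is Archimedean, with $Q=(0,\infty)$. The chain ${\sf 2}$ is not.

(3) The quantale $\DD$ consists of the maps $\varphi:[0,\infty]\to[0,1]$ with $\varphi(\beta)=\sup_{\alpha<\beta}\varphi(\alpha)$. Joins and binary meets are pointwise, and $(\varphi\odot\psi)(\xi)=\sup_{\alpha+\beta\leq\xi}\varphi(\alpha)\psi(\beta)$. For $0<\alpha<\infty$ and $0<s\leq1$, let $\pi_{\alpha,s}$ have the value $0$ on $[0,\alpha]$ and $s$ elsewhere. These elements are coprime and join-dense, and $\pi_{\alpha,s}\odot\pi_{\beta,t}=\pi_{\alpha+\beta,st}$. Hence $\DD$ is Archimedean.
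\end{exmp}

For a map $h:Z\to TZ$ we write $\hat h=m\cdot Th$ and $R_h=\{(\frz,z)\in CZ\mid\hat h(\frz)=h(z)\}$. Note that $\Id\subseteq R_h$.

\begin{lem}\label{Rh}
Let $\zeta=(\frt,z)$ be a crest of $Z$ such that $R_h$ supports $\frt$.
\begin{enumerate}
\item[\rm(1)] If $\partial\zeta\in R_h$, then $\Sigma\zeta\in R_h$.
\item[\rm(2)] Let $\bbT$ be taut, let $h$ agree with $e$ on $J\subseteq Z$, and put $g(z')=(h(z'),z')$. If $\Sigma\zeta\in TJ\times Z$, then $\frt=Tg(\fru)$ with $\fru=T\pi_2(\frt)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\hat h\pi_1=h\pi_2$ on $R_h$,
\[\hat h\cdot m\cdot T\pi_1(\frt)=m\cdot T(\hat h\pi_1)(\frt)=m\cdot T(h\pi_2)(\frt)=\hat h\cdot T\pi_2(\frt)=h(z).\]
(2) By tautness, $TJ\times Z$ supports $\frt$. As $\hat h$ is the identity on $TJ$, we have $R_h\cap(TJ\times Z)\subseteq g(Z)$. So $g(Z)$ supports $\frt$, and $g\pi_2$ is the identity on $g(Z)$.
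\end{proof}

We now build the test spaces. Let $\ga=(\frw,y)$ be a crest of a set $Y$, with $\frw$ not constant. Put
\[I=CY,\qquad J=I\times Y,\qquad Z_\ga=J\sqcup I\sqcup\{*\},\]
so that $\frw\in TI$. Define $f:Z_\ga\to Y$ and $h:Z_\ga\to TJ\subseteq TZ_\ga$ as follows.
\begin{itemize}
\item For $j=(i,y')\in J$, let $f(j)=y'$ and $h(j)=e(j)$.
\item For $i=(\fry,y')\in I$, let $f(i)=y'$, and let $h(i)$ be the copy of $\fry$ in $T(\{i\}\times Y)$.
\item Let $f(*)=y$ and $h(*)=\frs$, where $\frs=m\cdot T(h|_I)(\frw)$.
\end{itemize}
With $g(z)=(h(z),z)$ we obtain a crest $\ga^*=(Tg(\frw),*)$ of $Z_\ga$. The map $f$ sends the arrow $g(i)$ to the arrow $i$, so that
\[f\ga^*=\ga,\qquad\partial\ga^*=(\frw,*),\qquad\Sigma\ga^*=(\frs,*)=g(*).\]
Since $TI\cap TJ=T\emptyset$, we have $\frw\neq\frs$.

Call a crest $(\frt,z)$ \emph{degenerate} if $\Id$ supports $\frt$, or if $\frt=e(r)$ for an arrow $r$ ending in $z$. A graph structure with value $\sk$ on $\Id$ satisfies (T) at every degenerate crest $\zeta$. Indeed, in the first case $\Sigma\zeta=\partial\zeta$ and the first weight is $\sk$. In the second case $\Sigma\zeta=r$ and $\partial\zeta\in\Id$.

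\begin{lem}\label{generic}
Let $u,v,w\in\sV$, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\bbT$ is prime;
\item[\rm(b)] $\bbT$ is taut, $\sV$ is integral, and $u\otimes u\otimes v\leq w\leq u\otimes v$.
\end{enumerate}
Then $Z_\ga$ has a graph structure $d$ with
\[d_1\ga^*=u,\qquad d_0\ga^*=v,\qquad d(\Sigma\ga^*)=w,\]
which satisfies {\rm(R)}, and satisfies {\rm(T)} at every crest other than $\ga^*$.
\end{lem}

\begin{proof}
(a) Give $d$ the values $\sk,u,v,w$ on the pairwise disjoint sets
\[\Id,\qquad g(I),\qquad\{(\frw,*)\},\qquad\{(\frs,*)\},\]
respectively, and the value $\bot$ elsewhere. Let $\zeta=(\frt,z)$ be a nondegenerate crest with both weights different from $\bot$. We show that $\zeta=\ga^*$.

The union of the four sets contains $\partial\zeta$ and supports $\frt$. By primeness, one of them supports $\frt$. Since $\Id$ does not, neither $\frt$ nor $\fru=T\pi_2(\frt)$ is constant. Suppose that $\frt\in T\{r\}$, with $r=(\frw,*)$ or $r=(\frs,*)$. Then $\fru\in T\{*\}$, so $\fru\notin T(J\cup I)$, and this forces $\partial\zeta=(e(*),*)$. As $T\pi_2$ is injective on $T\{r\}$, we get $\frt=e(r)$, which was excluded. Therefore $g(I)$ supports $\frt$, and $\frt=Tg(\fru)$ with $\fru\in TI\setminus TJ$. Now either $\partial\zeta\in\Id$, which gives the excluded case $\frt=e(g(z))$, or $\partial\zeta=(\frw,*)$, which gives $\zeta=\ga^*$.

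(b) Let $h'(*)=\frw$ and $h'(z)=e(z)$ for $z\neq*$, and put $R=R_h$, $R'=R_{h'}$. From $h=\hat h\cdot h'$ we get $\Id\subseteq R'\subseteq R$. Moreover $g(Z_\ga)\subseteq R$, $(\frw,*)\in R'$ and $(\frs,*)\notin R'$. Give $d$ the value $\sk$ on $\Id$ and $\bot$ outside $R$. For $r\in R\setminus\Id$ put
\[d(r)=\begin{cases}
u&\text{if $r$ does not end in $*$},\\
v&\text{if $r$ ends in $*$ and $r\in R'$},\\
w&\text{if }r=(\frs,*),\\
u\otimes v&\text{otherwise}.
\end{cases}\]
The three required values are correct. We shall apply (S2) with the following bounds: $d\leq u$ outside $R'$; and, on arrows ending in $*$, $d\leq v$ outside $\Id$ and $d\leq u\otimes v$ outside $R'$.

Let $\zeta=(\frt,z)\neq\ga^*$ be nondegenerate, with both weights different from $\bot$. Then $R$ supports $\frt$ and $\Id$ does not. By Lemma \ref{Rh}(1), $\rho=\Sigma\zeta$ lies in $R$. Observe that, if $\partial\zeta\in\Id$, then the arrows ending in $z$ support $\frt$.

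\emph{Case 1: $z\neq*$.} Here $d(\rho)\geq u$. If $\partial\zeta\notin\Id$, then $d_0\zeta=u$. Otherwise $d_1\zeta\leq u$. In either case (T) follows from integrality.

\emph{Case 2: $z=*$ and $\rho\in R'$.} Here $d(\rho)\geq v$, and in the same way one of the two weights is at most $v$.

\emph{Case 3: $z=*$, $\rho\notin R'$ and $\rho\neq(\frs,*)$.} Here $d(\rho)=u\otimes v$. If $\partial\zeta\notin R'$, then $d_0\zeta\leq u\otimes v$. Otherwise $R'$ does not support $\frt$, by Lemma \ref{Rh}(1). Then $d_1\zeta\leq u\otimes v$ if $\partial\zeta\in\Id$, while $d_1\zeta\leq u$ and $d_0\zeta\leq v$ if $\partial\zeta\notin\Id$.

\emph{Case 4: $\rho=(\frs,*)$.} By Lemma \ref{Rh}(2), $\frt=Tg(\fru)$ and $\partial\zeta=(\fru,*)$. If $J\cup I$ does not support $\fru$, then $d_1\zeta\leq d(g(*))=w$. Otherwise $g(J\cup I)$ supports $\frt$, so that $d_1\zeta\leq u$. In that case $\widehat{h'}(\fru)=\fru$, and $\fru\neq\frw$ because $\zeta\neq\ga^*$. Thus $\partial\zeta\notin R'$, and $d_1\zeta\otimes d_0\zeta\leq u\otimes u\otimes v\leq w$.
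\end{proof}

Before using these spaces we need to know that descent morphisms are final. For {\bf Top} this goes back to \cite{DK}; for lax algebras compare \cite{CH12}.

\begin{prop}\label{descent}
Let $\bbT$ be prime, or let $\bbT$ be taut and $\sV$ integral. Then the descent morphisms of $\TCat$ are the final morphisms.
\end{prop}

\begin{proof}
One implication is in Proposition \ref{reduction}. Let $p:(X,a)\to(Y,b)$ be a descent morphism and $r=(\fry,y)$ an arrow of $Y$. We construct a map $f:Z\to Y$, an arrow $\tilde r$ with $f\tilde r=r$, and lax algebra structures $d^s$ $(s\in\sV)$ on $Z$ which satisfy $d^s(\tilde r)=s$ and agree with each other on all other arrows.

If $\bbT$ is prime, use the structure in the proof of Lemma \ref{generic}(a) for $\ga=(e(r),y)$, $u=v=\bot$ and $w=s$, with $\tilde r=\Sigma\ga^*$.

In the other case let $Z=Y\sqcup\{*\}$, let $f$ extend the identity by $f(*)=y$, and let $h$ extend $e_Y$ by $h(*)=\fry$. Give $d^s$ the value $s$ at $\tilde r=(\fry,*)$, the value $\sk$ on the rest of $R_h$, and $\bot$ elsewhere. By Lemma \ref{Rh}, (T) needs checking only at crests $\zeta=(Tg(\fru),*)$ with $\partial\zeta\in R_h$ and $\Sigma\zeta=\tilde r$. If $Y$ supports $\fru$, then $\fru=\hat h(\fru)=\fry$ and $d^s_0\zeta=s$. Otherwise $d^s_1\zeta\leq s$ by (S2).

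Now put $v=b(r)$ and $w=\bv_{pr'=r}a(r')\leq v$. The identity map $(Z,d^w\wedge f^*b)\to(Z,d^v\wedge f^*b)$ is a morphism of lax algebras over $Y$. Its pullback along $p$ is an isomorphism, because $a\leq w$ on all arrows over $r$. So it is itself an isomorphism, and evaluation at $\tilde r$ gives $w=v$.
\end{proof}

Following \cite{CH04}, we call a contractive map $p:(X,a)\to(Y,b)$ a \emph{$*$-quotient map} if
\[\overline Tb(\frY,\fry)\otimes b(\fry,y)=\bv\overline Ta(\frX,\frx)\otimes a(\frx,x)\]
for all $(\frY,\fry,y)\in TTY\times TY\times Y$, the join being taken over all triples $(\frX,\frx,x)$ that $p$ maps to $(\frY,\fry,y)$. We refer to $(T\pi_1(\frw),T\pi_2(\frw),y)$ as the \emph{triple} of the crest $(\frw,y)$. The left-hand side above is the join of $b_1\ga\otimes b_0\ga$ over all crests $\ga$ with the given triple.

\begin{thm}\label{main}
Let $\bbT$ be prime, or let $\bbT$ be taut and $\sV$ Archimedean. For a morphism $p:(X,a)\to(Y,b)$ of $\TCat$ the following are equivalent:
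\begin{enumerate}
\item[\rm(i)] $p$ is an effective descent morphism;
\item[\rm(ii)] $p$ satisfies {\rm(E)}: for every crest $\ga$ of $Y$ and all $u\leq b_1\ga$, $v\leq b_0\ga$,
\[u\otimes v=\bv_{p\delta=\ga}(u\wedge a_1\delta)\otimes(v\wedge a_0\delta);\]
\item[\rm(iii)] every pullback of $p$ in $\TGph$ is a $*$-quotient map.
\end{enumerate}
In particular, {\rm(E)} characterizes the effective descent morphisms of $\VApp$, for every completely distributive $\sV$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{descent}, $p$ is final. Fix $\ga=(\frw,y)$ and denote the join in (E) by $L(u,v)$. It is monotone in $u$ and $v$, and $L(u,v)\leq u\otimes v$. If $\frw$ is constant, then the crests $\delta=(\frw,x)$ with $px=y$ are lifts of $\ga$ with $a_1\delta=\top$, and every arrow over $\partial\ga$ is one of the $\partial\delta$. So (E) follows from finality, and we may assume that $\frw$ is not constant.

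Put $w=L(u,v)$ if $\bbT$ is prime, and $w=L(u,v)\vee(u\otimes u\otimes v)$ otherwise. Let $d$ be the structure on $Z=Z_\ga$ given by Lemma \ref{generic}. Since $a\leq p^*b$, the pullback along $p$ of the graph $(Z,d\wedge f^*b)$ is
\[W=(X\times_YZ,\ a\wedge d).\]
We claim that $W$ is a lax algebra. Condition (R) is clear. Consider a crest of $W$, with projections $\delta$ to $X$ and $\zeta$ to $Z$. The product of its weights is
\[t=(a_1\delta\wedge d_1\zeta)\otimes(a_0\delta\wedge d_0\zeta).\]
We have $t\leq a(\Sigma\delta)$ by (T) in $X$. If $\zeta\neq\ga^*$, then $t\leq d(\Sigma\zeta)$ by Lemma \ref{generic}. If $\zeta=\ga^*$, then $p\delta=f\ga^*=\ga$, so that $t\leq L(u,v)\leq w=d(\Sigma\zeta)$. This proves the claim.

By Proposition \ref{reduction}, $(Z,d\wedge f^*b)$ is a lax algebra. In it, $\ga^*$ has the weights $u\wedge b_1\ga=u$ and $v\wedge b_0\ga=v$. Hence $u\otimes v\leq w$, which finishes the prime case. In the other case we have shown
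\[u\otimes v\leq L(u,v)\vee(u\otimes u\otimes v)\qquad(u\leq b_1\ga,\ v\leq b_0\ga).\]
For $u,v\in Q$ the Archimedean property gives $u\otimes v\leq L(u,v)$. The same follows for general $u,v$, since $Q$ is join-dense, $\otimes$ preserves joins, and $L$ is monotone.

(ii)$\Rightarrow$(iii). Let $f:(Z,d)\to(Y,b)$ be contractive and $\zeta$ a crest of $Z$. For each lift $\delta$ of $f\zeta$ there is a crest $\omega$ of $X\times_YZ$ projecting to $\delta$ and $\zeta$. Thus (E), applied to $f\zeta$ with $u=d_1\zeta$ and $v=d_0\zeta$, gives
\[d_1\zeta\otimes d_0\zeta=\bv_{\pi_Z\omega=\zeta}(a\wedge d)_1\omega\otimes(a\wedge d)_0\omega.\]
Taking the join over all $\zeta$ with a given triple shows that $\pi_Z$ is a $*$-quotient map.

(iii)$\Rightarrow$(i). This is the argument of \cite{CH04}. For an arrow $(\fry,y)$ put $\frY=Te(\fry)$. Then $m\frY=\fry$ and $\sk\leq\overline Tb(\frY,\fry)$, so
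\[b(\fry,y)\leq\bv\overline Ta(\frX,\frx)\otimes a(\frx,x)\leq\bv a(m\frX,x),\]
with joins over the triples above $(\frY,\fry,y)$. Hence $p$ is final. If $X\times_YZ$ is a lax algebra, then $Z$ inherits (R) because $\pi_Z$ is a contractive surjection, and (T) because $\pi_Z$ is a $*$-quotient map. Now apply Proposition \ref{reduction}.
\end{proof}

For the three principal quantales, (E) amounts to lifting both weights with arbitrarily small loss:
\begin{enumerate}
\item[(L)] whenever $u\ll b_1\ga$ and $v\ll b_0\ga$, the crest $\ga$ has a lift $\delta$ with $u\leq a_1\delta$ and $v\leq a_0\delta$.
\end{enumerate}
Since $u\otimes v=\bv\{u'\otimes v'\mid u'\ll u,\ v'\ll v\}$, condition (L) implies (E) for every $\sV$. For $\sV={\sf 2}$, call an arrow \emph{convergent} if its value is $\top$, and a crest \emph{convergent} if both its weights are $\top$. Then (E) and (L) both say that every convergent crest has a convergent lift. For $\bbT=\bbU$ we thus recover the Reiterman--Tholen theorem in the form given in \cite{CH02}.

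\begin{cor}\label{concrete}
{\rm(1)} A morphism $p:(X,a)\to(Y,b)$ of {\bf App} is an effective descent morphism if, and only if, every crest $\ga$ of $Y$ satisfies
\[b_1\ga+b_0\ga=\inf_{p\delta=\ga}(a_1\delta+a_0\delta).\]

{\rm(2)} A morphism $p:(X,a)\to(Y,b)$ of ${\bf ProbApp}=\DD\text{-}{\bf App}$ is an effective descent morphism if, and only if, for all $\alpha,\beta\in(0,\infty)$ and $s,t\in(0,1)$, every crest $\ga$ with $(b_1\ga)(\alpha)>s$ and $(b_0\ga)(\beta)>t$ has a lift $\delta$ with $(a_1\delta)(\alpha)>s$ and $(a_0\delta)(\beta)>t$.

In both cases the condition is equivalent to {\rm(L)}. Both statements remain true when $\bbU$ is replaced by any taut monad $\bbT$.
\end{cor}

\begin{proof}
In each case we show that (E) implies the stated condition, and that the latter implies (L).

(1) We use the usual order of the reals. Every lift satisfies $a_i\delta\geq b_i\ga$ for $i=0,1$, so the equation is (E) for $u=b_1\ga$, $v=b_0\ga$. When both weights of $\ga$ are finite, it provides for every $\varepsilon>0$ a lift with $a_i\delta\leq b_i\ga+\varepsilon$ for $i=0,1$. This is (L), since $\ll$ is the relation $>$.

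(2) Assume (E). By left continuity, choose $\alpha'<\alpha$ and $\beta'<\beta$ with $s'=(b_1\ga)(\alpha')>s$ and $t'=(b_0\ga)(\beta')>t$. Put $u=\pi_{\alpha',s'}$, $v=\pi_{\beta',t'}$ and $\varepsilon=\min\{\alpha-\alpha',\beta-\beta'\}$. Evaluating (E) at $\alpha'+\beta'+\varepsilon$, we find a lift $\delta$ and $\xi+\eta\leq\alpha'+\beta'+\varepsilon$ with
\[(u\wedge a_1\delta)(\xi)\cdot(v\wedge a_0\delta)(\eta)>\max\{st',s't\}.\]
Both factors are positive, so $\xi>\alpha'$ and $\eta>\beta'$, and hence $\xi<\alpha$ and $\eta<\beta$. The factors are at most $s'$ and $t'$, so they exceed $s$ and $t$, respectively. Thus $\delta$ is as required. The stated condition implies (L) because each $\varphi\in\DD$ is the join of the $\pi_{\alpha,s}$ with $\varphi(\alpha)>s$.
\end{proof}

\section{Effective descent via closure}

We first consider a morphism $p:(X,a)\to(Y,b)$ of $\sV$-approach spaces. For a coprime $q\in\sV$, call $N\subseteq X$ a \emph{$q$-neighbourhood} of $x$ if $x\notin c^q(X\setminus N)$. Since $c^q$ preserves finite unions, these sets form a (possibly improper) filter. From $a(\frx,x)=\bw_{A\in\frx}c(A,x)$ one sees that $q\leq a(\frx,x)$ holds exactly when $\frx$ contains all $q$-neighbourhoods of $x$.

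For a monotone map $\varphi:\sP X\to\sP Y$ and coprime $q',q$, define a monotone map $D_{q',q}\varphi:\sP X\to\sP Y$ as follows. A point $y$ lies in $(D_{q',q}\varphi)(M)$ if, for every choice of $q'$-neighbourhoods $N_x$ of the points $x\in M\cap p^{-1}y$, there is a finite $F\subseteq M\cap p^{-1}y$ such that
\[\varphi\Big(\bigcup_{x\in F}N_x\Big)\ \text{ is a $q$-neighbourhood of }y.\]
We also write $p$ for the direct-image map. For $\sV={\sf 2}$ the indices may be omitted, and $(Dp)(X)=Y$ is the Day--Kelly condition \cite{DK}. Its iteration is related to the construction of triquotient assignments in \cite{CH02}.

\begin{lem}\label{D}
Consider maps $p':X'\to Y'$, $g:X'\to X$ and $h:Y'\to Y$ with $pg=hp'$, and put
\[\varphi(M)=\{y\in Y\mid h^{-1}y\subseteq p'(g^{-1}M)\}.\]
Then $y\in(D_{q',q}\varphi)(M)$ if, and only if, for every $\frw\in\sU Y'$ with $q\leq b(h[\frw],y)$ there are $\frv\in\sU X'$ and $x\in M\cap p^{-1}y$ with $p'[\frv]=\frw$ and $q'\leq a(g[\frv],x)$.
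\end{lem}

\begin{proof}
For fixed $\frw$ and $x$, a suitable $\frv$ exists exactly when $p'(g^{-1}N)\in\frw$ for all $q'$-neighbourhoods $N$ of $x$. So the lifting property fails exactly when, for some choice $(N_x)$, there is an ultrafilter that contains $h^{-1}O$ for all $q$-neighbourhoods $O$ of $y$ and contains none of the sets $p'(g^{-1}N_x)$. Such an ultrafilter exists exactly when
\[h^{-1}O\nsubseteq p'\Big(g^{-1}\bigcup_{x\in F}N_x\Big)\]
for all $O$ and all finite $F$. This says that none of the sets $\varphi(\bigcup_{x\in F}N_x)$ is a $q$-neighbourhood of $y$.
\end{proof}

\begin{thm}\label{covering}
A morphism $p:X\to Y$ of $\VApp$ satisfies {\rm(L)} if, and only if,
\[(D_{v',v}D_{u',u}\,p)(X)=Y\]
for all coprime elements $u'\ll u$ and $v'\ll v$. Hence this condition characterizes the effective descent morphisms of {\bf Top}, {\bf App} and {\bf ProbApp}, and it is sufficient for effective descent for every $\sV$.
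\end{thm}

\begin{proof}
Put $Y'=\{r\in CY\mid u\leq b(r)\}$ and $X'=\{r\in CX\mid u'\leq a(r),\ pr\in Y'\}$. Lemma \ref{D}, applied with identity maps $g$ and $h$, shows that $y\in(D_{u',u}\,p)(M)$ exactly when every arrow in $Y'$ ending in $y$ is the image of an arrow in $X'$ ending in $M$. We may therefore apply the Lemma a second time, to $X'\to Y'$ and the second projections, with $\varphi=D_{u',u}\,p$. The displayed equation then becomes:
\begin{enumerate}
\item[($\dagger$)] every crest $\ga=(\frw,y)$ with $Y'\in\frw$ and $v\leq b_0\ga$ has a lift $\delta=(\frv,x)$ with $X'\in\frv$ and $v'\leq a_0\delta$.
\end{enumerate}
Assume (L) and choose $u'\ll u''\ll u$. A crest as in ($\dagger$) has $u\leq b_1\ga$, so it has a lift with $u''\leq a_1\delta$ and $v'\leq a_0\delta$. From $u'\ll a_1\delta$ we get $\{a\geq u'\}\in\frv$, and hence $X'\in\frv$.

Conversely, given $u_0\ll b_1\ga$ and $v_0\ll b_0\ga$, there are coprime elements with $u_0\leq u'\ll u\ll b_1\ga$ and $v_0\leq v'\ll v\ll b_0\ga$. Then $Y'\in\frw$, and ($\dagger$) provides the lift required by (L).
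\end{proof}

\begin{rem}
Suppose that a monotone $\varphi:\sP X\to\sP Y$ satisfies $\varphi\leq p$, $\varphi(X)=Y$, and $\varphi\leq D_{q',q}\varphi$ for all coprime $q'\ll q$. Then $\varphi\leq D_{v',v}D_{u',u}\,p$, so $p$ is an effective descent morphism. For $\sV={\sf 2}$, a triquotient assignment applied to interiors is such a map. Thus Plewe's descent theorem for triquotient maps \cite{Plewe}, in its form for topological spaces, extends to all $\VApp$.
\end{rem}

We now drop finite additivity. Pullbacks in $\VCls$ are those of graphs for the powerset monad, and they differ in general from those in $\VApp$. For integral $\sV$, every $\sV$-closure structure is monotone in its first variable.

\begin{thm}\label{cls}
Let $\sV$ be integral, and let $p:(X,c_X)\to(Y,c_Y)$ be a morphism of $\VCls$.
\begin{enumerate}
\item[\rm(1)] $p$ is a descent morphism if, and only if, $c_Y(A,y)=\bv_{px=y}c_X(p^{-1}A,x)$ for all $A\subseteq Y$, $y\in Y$.
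\item[\rm(2)] $p$ is an effective descent morphism if, and only if,
\[u\otimes v=\bv_{px=y}\ \bv_{t\ll u}t\otimes\big(v\wedge c_X(p^{-1}B\cap c_X^tp^{-1}A,\ x)\big)\tag{C}\]
for all $u,v\in\sV$, $A\subseteq B\subseteq c_Y^uA$ and $y\in c_Y^vB$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By monotonicity the condition says that $p$ is final, so it is sufficient. For necessity, let $Z=A\sqcup\{*\}$, mapped to $Y$ by the inclusion and $*\mapsto y$. Put $d^s(S,z)=\sk$ if $z\in S$, $d^s(A,*)=s$, and $d^s=\bot$ otherwise. These are $\sV$-closure structures that differ only at the arrow $(A,*)$. So the last paragraph of the proof of Proposition \ref{descent} applies.

(2) Assume (C). The case $A=B$, $u=\sk$ shows that $p$ is final. Let $f:(Z,d)\to Y$ be a graph over $Y$ for which $W=X\times_YZ$ is a $\sV$-closure space. For $S\subseteq Z$ we have
\[c_W(\pi_Z^{-1}S,(x,z))=c_X(p^{-1}fS,x)\wedge d(S,z),\]
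and the join of these elements over $x$ is $d(S,z)$. Hence $d$ is monotone in $S$, and $d(S,z)=\sk$ for $z\in S$.

Given $S,S'\subseteq Z$ and $z\in Z$, put $u=\bw_{z'\in S'}d(S,z')$ and $v=d(S',z)$. We must show that $u\otimes v\leq d(S,z)$. Replacing $S'$ by $S\cup S'$ leaves $u$ unchanged and does not decrease $v$, so we may assume $S\subseteq S'$. Then (C) applies to $A=fS$, $B=fS'$ and $y=fz$. For $t\ll u$ let
\[G=\{(x',z')\in W\mid z'\in S',\ x'\in c_X^tp^{-1}A\}.\]
Then $\pi_XG=p^{-1}B\cap c_X^tp^{-1}A$, and finality gives $\pi_ZG=S'$. Since $c_W(\pi_Z^{-1}S,-)\geq t$ on $G$, transitivity in $W$ yields
\[t\otimes(v\wedge c_X(\pi_XG,x))\leq c_W(\pi_Z^{-1}S,(x,z))\leq d(S,z)\]
for all $x\in p^{-1}y$. By (C), $u\otimes v\leq d(S,z)$. So $p$ is effective by Proposition \ref{reduction}.

For the converse, denote the right-hand side of (C) by $w$. The set $p^{-1}B\cap c_X^tp^{-1}A$ contains $p^{-1}A$, and $c_Y(A,y)\geq u\otimes v$. So every final $p$ satisfies
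\[u\otimes u\otimes v\leq u\otimes(v\wedge c_Y(A,y))\leq w\leq u\otimes v.\tag{$\ddagger$}\]
Now let $p$ be effective. If $A=B$, then ($\ddagger$) gives (C), so we may assume $B\neq\emptyset$. Let $Z=J\sqcup I\sqcup\{*\}$, where $J$ and $I$ are copies of $A$ and $B$, and let $f:Z\to Y$ be the evident map with $f(*)=y$. Put $d(S,z)=\sk$ if $z\in S$. For $z\notin S$ put
\[d(S,z)=\begin{cases}
\bot&\text{if }J\nsubseteq S,\\
u&\text{if }J\subseteq S,\ z\in I,\\
v&\text{if }S=J\cup I,\ z=*,\\
w&\text{if }S=J,\ z=*,\\
u\otimes v&\text{otherwise}.
\end{cases}\]
This is monotone in $S$. Consider the inequality $(\bw_{z'\in S'}d(S,z'))\otimes d(S',z)\leq d(S,z)$. It is trivial if $z\in S\cup S'$, if $S'\subseteq S$, or if its left-hand side is $\bot$. Otherwise $J\subseteq S'$, and hence $J\subseteq S$. For $z\in I$ we then have $d(S',z)=u=d(S,z)$. For $z=*$ the first factor is at most $u$, since $S'\setminus S$ meets $I$. So the left-hand side is at most $u\otimes v$, and it is at most $u\otimes u\otimes v\leq w$ unless $S'=J\cup I$. Thus the inequality can fail only for $(S,S',z)=(J,J\cup I,*)$.

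Consequently, transitivity in $W=(X\times_YZ,\,c_X\wedge d)$ needs checking only for $G,G'\subseteq W$ and $(x,*)\in W$ with $\pi_ZG=J$ and $\pi_ZG'=J\cup I$, and only against the bound $d(J,*)=w$. Let $s$ be the meet of $c_W(G,-)$ over $G'$. Then $s\leq u$ and $\pi_XG'\subseteq p^{-1}B\cap c_X^sp^{-1}A$. Therefore
\[s\otimes c_W(G',(x,*))\leq\bv_{t\ll s}t\otimes\big(v\wedge c_X(p^{-1}B\cap c_X^tp^{-1}A,\,x)\big)\leq w.\]
So $W$ is a $\sV$-closure space. By Proposition \ref{reduction}, so is $(Z,d\wedge f^*c_Y)$, and its transitivity at $(J,J\cup I,*)$ gives $u\otimes v\leq w$.
\end{proof}

\begin{cor}\label{JS}
If $\otimes=\wedge$, then every descent morphism of $\VCls$ is effective. In particular, a continuous map $p:X\to Y$ of ordinary closure spaces is an effective descent morphism if, and only if, $\overline A=p(\overline{p^{-1}A})$ for all $A\subseteq Y$.
\end{cor}

\begin{proof}
The two ends of ($\ddagger$) coincide.
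\end{proof}

For $\sV={\sf 2}$, Theorem \ref{cls}(1) and the finite case of the Corollary are in \cite[Proposition 2.10 and Theorem 4.3]{JS24}. The Corollary does not extend to $\sV=[0,\infty]$. Let $Y=\{0,1,2\}\subseteq\mathbb R$ with its point-set distance, and let $X$ be the disjoint union of its three two-element subspaces, placed at infinite distance from each other. The projection $X\to Y$ is a descent morphism. But for $A=\{0\}$, $B=\{0,1\}$, $y=2$ and $u=v=1$, the two sides of (C) are $2$ and $3$.

\section{Change of base and change of monad}

The embeddings ${\bf Top}\to{\bf App}\to{\bf ProbApp}$ of \cite[Section 4]{LT} compose the convergence structure with the maps $\iota:{\sf 2}\to[0,\infty]$ and $\sigma:[0,\infty]\to\DD$. Here $\iota(\top)=0$ and $\iota(\bot)=\infty$, while $\sigma(\xi)(\alpha)$ is $1$ for $\xi<\alpha$ and $0$ otherwise.

\begin{cor}
Both embeddings preserve and reflect effective descent morphisms.
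\end{cor}

\begin{proof}
The maps $\iota$ and $\sigma$ preserve all joins and meets, so they commute with the formation of weights. For weights in $\{0,\infty\}$, the condition of Corollary \ref{concrete}(1) says that convergent crests have convergent lifts. For weights in the image of $\sigma$, the condition of Corollary \ref{concrete}(2) is (L) for $[0,\infty]$.
\end{proof}

Next we show that pullbacks cannot be omitted from Theorem \ref{main}(iii). The reason is that a crest carries more information than its triple.

\begin{exmp}\label{star}
\emph{There is a $*$-quotient map in {\bf Top} that is not an effective descent morphism.} Let $Y=\mathbb N$ be indiscrete, so that all its crests are convergent. For each crest $\delta$ of $Y$, give $Z_\delta$ the structure from the proof of Lemma \ref{generic}(a), with $u=v=w=\top$. By that proof, $Z_\delta$ is a topological space in which every convergent crest other than $\delta^*$ is degenerate.

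For a free ultrafilter $\fru$ on $\mathbb N$, put
\[\frw=\big\{S\subseteq\mathbb N\times\mathbb N\ \big|\ \{i\mid\{j\mid(i,j)\in S\}\in\fru\}\in\fru\big\},\]
and let $\frw'$ be its transpose. All projections of $\frw$ and $\frw'$ equal $\fru$, but $\frw$ contains $\{i<j\}$ and $\frw'$ contains $\{i>j\}$. Through the embedding $(i,j)\mapsto(e(i),j)$ we obtain distinct nondegenerate crests $\ga=(\frw,0)$ and $\ga'=(\frw',0)$ of $Y$ with the same triple.

Let $X$ be the topological sum of the spaces $Z_\delta$ with $\delta\neq\ga$, and let $p:X\to Y$ be the induced map. Every crest other than $\ga$ has a convergent lift, and $\ga$ shares its triple with $\ga'$. So $p$ is a $*$-quotient map. However, every convergent crest of $X$ lies in one summand, and images of degenerate crests are degenerate. Thus $\ga$ has no convergent lift, and $p$ is not effective by Theorem \ref{main}.
\end{exmp}

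Over $[0,\infty]$ and $\DD$, the criterion (E) is valid for all taut monads. Over ${\sf 2}$ it is valid only for the prime ones.

\begin{thm}\label{primeonly}
For $\sV={\sf 2}$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\bbT$ is prime;
\item[\rm(ii)] the effective descent morphisms of $(\bbT,{\sf 2})\text{-}\mathbf{Cat}$ are exactly the morphisms along which every convergent crest has a convergent lift;
\item[\rm(iii)] every effective descent morphism of $(\bbT,{\sf 2})\text{-}\mathbf{Cat}$ is a $*$-quotient map.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Suppose that $\bbT$ is not prime, so that some element of $T(A\cup A')$ lies in neither $TA$ nor $TA'$. Sending $A$ to $1$ and $A'\setminus A$ to $2$, we obtain $\fry\in T\{1,2\}$ supported by neither $\{1\}$ nor $\{2\}$.

Let $Y=\{0,1,2\}$, with all arrows convergent. For $n\in Y$, let $X_n$ be a copy of $Y$ in which an arrow is convergent if it lies in $\Id$ or does not end in $n$. Let $X=X_0\sqcup X_1\sqcup X_2$, with only these convergent arrows, and let $p:X\to Y$ be the projection. A convergent crest $(\frt,x)$ with $x\in X_n$ is a crest of $X_n$, since the convergent arrows ending in $X_n$ support $\frt$. If $px\neq n$, it trivially satisfies (T). If $px=n$, then $T\pi_2(\frt)=e(x)$, so $\Id$ supports $\frt$ and the crest is degenerate. Hence $X$ is a lax algebra. The map $p$ is final, since an arrow ending in $y$ is convergent in each $X_n$ with $n\neq y$.

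\emph{The map $p$ is not a $*$-quotient map.} Let $\frw$ be the image of $\fry$ under $y\mapsto(e(0),y)$. Suppose that a convergent crest $(\frt,0)$ of some $X_n$ has the same triple as $(\frw,0)$. Since $\fry\neq e(0)$, we have $n\neq0$. The convergent arrows of the form $(e(0),y)$ support $\frt$, and none of them ends in $n$. So $\{1,2\}\setminus\{n\}$ supports $\fry$, a contradiction.

\emph{The map $p$ is an effective descent morphism.} Let $f:Z\to Y$ be a graph over $Y$ whose pullback is a lax algebra, and let $R$ be its set of convergent arrows. Then $\Id\subseteq R$. Moreover, (T) holds at each convergent crest of $Z$ whose image in $Y$ has a convergent lift, since such a crest is the projection of a convergent crest of the pullback. We decompose an arbitrary convergent crest $\zeta=(\frt,z)$, where $\frt\in TR$, into three crests of this kind.

Let $\epsilon(z')=(e(z'),z')$. For $r=(\frz,z')\in R$ define $s_n:R\to TZ$ $(0\leq n\leq3)$ and $t_n:R\to TR$ $(0\leq n\leq2)$ by
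\[s_n(r)=\begin{cases}\frz&\text{if }fz'<n,\\ e(z')&\text{otherwise},\end{cases}\qquad
t_n(r)=\begin{cases}e(r)&\text{if }fz'=n,\\ T\epsilon(s_n(r))&\text{otherwise}.\end{cases}\]
Then $T\pi_2\cdot t_n=s_n$ and $m\cdot T\pi_1\cdot t_n=s_{n+1}$. Put $r_n=(m\cdot Ts_n(\frt),z)$ and $\zeta_n=(m\cdot Tt_n(\frt),z)$. The monad laws give
\[r_0=\partial\zeta,\qquad\partial\zeta_n=r_n,\qquad\Sigma\zeta_n=r_{n+1},\qquad r_3=\Sigma\zeta.\]
The element $m\cdot Tt_n(\frt)$ is supported by the arrows of $R$ that lie in $\Id$ or end in $f^{-1}n$. Hence $f\zeta_n$ is convergent in $X_j$ for any $j\notin\{n,fz\}$. So $r_n\in R$ implies $r_{n+1}\in R$. Since $r_0\in R$, we conclude that $\Sigma\zeta\in R$. Thus $Z$ is a lax algebra, and Proposition \ref{reduction} applies.
\end{proof}

\end{document}
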